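\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Norm}[1]{\left\| #1 \right\|}

\title{A barrier proof for the stochastic heat equation\\
with non-locally Lipschitz coefficients}
\author{Claude}
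\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chen, Huang and Tao proved global existence for the stochastic heat equation
  \[
    \frac{\partial u}{\partial t}
    =\tfrac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W
  \]
  on the torus when $b(z)=O(z|\log z|^{A_1})$ and
  $\sigma(z)=O(z|\log z|^{A_2})$ near zero, with $A_1<1$ and $A_2<1/4$. For
  initial data bounded away from zero, they also proved uniqueness, strict
  positivity and a comparison principle. We give a short proof of their theorem.
  Positivity follows by placing one explicit random barrier under the solution
  and applying a pathwise minimum principle. The proof needs no iteration over
  levels or time steps, no Markov property and no previously known comparison
  theorem. It also covers $A_1=1$.
\end{abstract}

\section{Introduction}

This paper concerns the stochastic heat equation (SHE)
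\begin{equation}\label{E:SHE}
  \frac{\partial u}{\partial t}
  =\tfrac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W,
  \qquad u(0,\cdot)=u_0,
\end{equation}
on $\T=\R/\mathbb{Z}$, where $\dot W$ is space-time white noise and $u_0$ is a
bounded measurable function. We read it in the mild form
\begin{equation}\label{E:mild}
  u=G_t*u_0+I\big(b(u),\sigma(u)\big),
\end{equation}
where $G_t(x)=\sum_{j\in\mathbb{Z}}e^{-2\pi^2j^2t}e^{2\pi ijx}$ is the periodic
heat kernel and
\[
  I(f,g)(t,x)\coloneqq\int_0^t\!\!\int_\T G_{t-s}(x-y)f(s,y)\,\ud y\,\ud s
  +\int_0^t\!\!\int_\T G_{t-s}(x-y)g(s,y)\,W(\ud s,\ud y).
\]
The coefficients $b,\sigma:(0,\infty)\to\R$ satisfy two conditions. First,
\begin{equation}\label{E:Lip}
  \text{$b$ and $\sigma$ are Lipschitz on $[\epsilon,\infty)$ for every
  $\epsilon>0$.}
\end{equation}
Second, for some $C_0>0$, $\delta\in(0,1)$ and exponents $A_1,A_2>0$,
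\begin{equation}\label{E:Growth}
  |b(z)|\le C_0\,z\big(\log(1/z)\big)^{A_1},\qquad
  |\sigma(z)|\le C_0\,z\big(\log(1/z)\big)^{A_2},\qquad 0<z\le\delta.
\end{equation}

For globally Lipschitz coefficients, the theory of \eqref{E:SHE} is
classical~\cite{Walsh}. Logarithmic corrections at infinity were treated by
Dalang, Khoshnevisan and Zhang~\cite{DKZ}. Corrections at zero appear in Shang
and Zhang~\cite{SZ}, where the noise is a Brownian motion, and in Han, Kim and
Yi~\cite{HKY}, who work on $\R$ with $b\equiv0$, $A_2<1/4$ and monotonicity
conditions on $\sigma$. Chen, Huang and Tao~\cite[Theorem~3.1]{CHT} showed that
\eqref{E:Lip} and \eqref{E:Growth}, with $A_1<1$ and $A_2<1/4$, give a global
solution for H\"older continuous $u_0\ge0$. When $\inf u_0>0$, they proved that
it is unique, strictly positive, and monotone in $b$ and $u_0$. Our purpose is
to give a simpler proof of this theorem.

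The difficulty is to show that the solution does not reach zero. The usual route
to such statements goes back to Mueller~\cite{Mueller}: one bounds the possible
decrease over a short time, restarts the equation using a comparison theorem,
and iterates. See \cite{Shiga,MN,HKY} and the recent work of Fan, Sun and
Yang~\cite{FSY}. The proof in \cite{CHT} is also of this kind. It combines the
hitting times of the levels $e^{-k}$, the strong Markov property, the comparison
theorem of Kotelenez~\cite{Kotelenez}, H\"older estimates for the solution with
explicit dependence on the coefficients, and a union bound over the sets of
levels that are crossed quickly. For the linear equation there are different
proofs, based on concentration of measure~\cite{MF} or on paracontrolled
calculus~\cite{GP}.

\bigskip

We replace the iteration by one barrier on the whole interval $[0,T]$:
\[
  w(t,x)=\phi(t)\big(\tfrac23+Z(t,x)\big),\qquad
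  \phi(t)=\exp\big(-\lambda e^{Kt}\big).
\]
Here $K$ is fixed, $\lambda$ is large, and $Z$ is the stochastic convolution of
$\phi^{-1}\sigma(u)\one_{\{u\le\phi\}}$, damped at rate $\lambda$. The integrand
is $O(\lambda^{A_2})$, and the damping gains a factor of almost
$\lambda^{-1/4}$. Hence $|Z|\le1/3$ with high probability. On this event, $u$
and $w$ have \emph{the same noise term} wherever $u<w$. On that open set $u-w$
is therefore a supersolution of the deterministic heat equation, and the minimum
principle shows that the set is empty. Thus $u\ge\phi/3$. The same minimum
principle gives the comparison statement in a few lines.

Several ingredients are borrowed. Truncating near zero, gluing the truncated
solutions, and approximating $u_0$ by $u_0+1/n$ all follow \cite{CHT}.
Subtracting a stochastic convolution in order to argue pathwise is a standard
device (see, e.g., Salins~\cite{Salins}), and so is making that convolution
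small by damping (see Crauel and Flandoli~\cite{CF}). Maximum and comparison
principles for SPDEs are well known~\cite{Kotelenez,DP,Krylov}. We prove the
version we need by the classical PDE argument, because we apply it on an event
that depends on the noise over all of $[0,T]$. Spatially constant random
barriers were recently used by Chen and Zhang~\cite{CZ} for equations driven by
one Brownian motion. Our contribution is the barrier $w$ and the resulting proof
of positivity.

Section~\ref{S:Prelim} contains the estimate for $Z$ and the minimum principle.
The theorem is stated and proved in Section~\ref{S:Main}. In
Section~\ref{S:Ext} we note that the bound on $b$ in \eqref{E:Growth} is needed
only from below.

\paragraph{Notation} We write $\Norm{\cdot}_p$ for the norm of $L^p(\Omega)$ and
put $\calL=\partial_t-\frac12\partial_x^2$ and
$\calL^*=-\partial_t-\frac12\partial_x^2$. The closed ball in $\R\times\T$ with
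center $q$ and radius $r$ is $B(q,r)$. Double integrals are over
$(0,\infty)\times\T$. The constant $C$ may vary from line to line.

\section{Preliminary estimates}\label{S:Prelim}

Let $W$ be a space-time white noise on $[0,\infty)\times\T$, with its augmented
natural filtration. We assume \eqref{E:Lip} and \eqref{E:Growth}, and set
$b=\sigma=0$ on $(-\infty,0]$. Both functions are then continuous, and
\begin{equation}\label{E:Linear}
  |b(z)|+|\sigma(z)|\le C(1+|z|),\qquad z\in\R.
\end{equation}

\begin{definition}\label{D:Sol}
  A \emph{solution} to \eqref{E:SHE} is an adapted, jointly measurable random
  field $u$ such that, for each $t>0$ and $x\in\T$, we have
  $\int_0^t\int_\T G^2_{t-s}(x-y)\Norm{\sigma(u(s,y))}_2^2\,\ud y\,\ud s<\infty$
  and \eqref{E:mild} holds a.s. It is called \emph{continuous} if $u-G_t*u_0$,
  extended by zero at $t=0$, has continuous paths on $[0,\infty)\times\T$. For
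  continuous $u_0$, this just means that $u\in C([0,\infty)\times\T)$ a.s.
\end{definition}

For a given horizon $T>0$ we use the norms
\[
  \calN_{\kappa,p}(X)\coloneqq
  \sup_{t\le T}\sup_{x\in\T}e^{-\kappa t}\Norm{X(t,x)}_p,
  \qquad\kappa\ge1,\quad p\ge2,
\]
as in \cite{FK}. Let $\calM$ be the class of predictable fields for which these
norms are finite for every $T$ and $p$. We recall three textbook facts about the
Walsh integral; see \cite{Walsh,Kh}.

\begin{itemize}
  \item[(F1)] \emph{Moments.} If $f,g\in\calM$, then $I(f,g)$ has a continuous
    version vanishing at $t=0$, which we always use, and
    \[
      \calN_{\kappa,p}\big(I(f,g)\big)\le
      C_p\,\kappa^{-1/4}\big(\calN_{\kappa,p}(f)+\calN_{\kappa,p}(g)\big).
    \]
    The bound follows from the Burkholder--Davis--Gundy (BDG) and Minkowski
    inequalities, since $\int_\T G_t=1$ and $\int_\T G_t^2\le1+t^{-1/2}$.

  \item[(F2)] \emph{Weak form.} Write $\calL X=f+g\dot W$ if, for each
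    $\psi\in C_c^\infty((0,\infty)\times\T)$,
    \[
      \iint X\calL^*\psi=\iint f\psi+\iint g\psi\,\ud W\quad\text{a.s.}
    \]
    By the stochastic Fubini theorem, this holds for $X=G_t*u_0+I(f,g)$ with
    $f,g\in\calM$. If $a=a(t)$ is smooth and deterministic, testing against
    $a\psi$ gives the product rule $\calL(aX)=a'X+af+ag\dot W$.

  \item[(F3)] \emph{Locality.} If $g$ is predictable and $\E\iint g^2<\infty$,
    then $\iint g\,\ud W=0$ a.s.\ on the event $\{\iint g^2=0\}$. Indeed, a
    continuous martingale is constant on every interval on which its quadratic
    variation is constant \cite[Proposition~IV.1.13]{RY}.
\end{itemize}

The first lemma is the usual fixed point argument, applied to a truncated
equation.

\begin{lemma}\label{L:Trunc}
  Let $\epsilon\in(0,1]$ and let $\xi\in\calM$ satisfy $\xi\ge\epsilon$. The
  equation
  \begin{equation}\label{E:Trunc}
    v=G_t*u_0+I\big(b(v\vee\xi),\sigma(v\vee\xi)\big)
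  \end{equation}
  has a unique solution in $\calM$. If $u_\epsilon$ denotes the solution for
  $\xi\equiv\epsilon$, then
  \begin{equation}\label{E:Unif}
    \sup_{0<\epsilon\le1}\,\sup_{t\le T}\,\sup_{x\in\T}
    \Norm{u_\epsilon(t,x)}_p<\infty\qquad\text{for all $p\ge2$ and $T>0$.}
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{E:Lip}, the maps $z\mapsto b(z\vee\xi)$ and
  $z\mapsto\sigma(z\vee\xi)$ are Lipschitz on $\R$ with a deterministic
  constant. By (F1), for each $p$ and $T$ the right side of \eqref{E:Trunc} is a
  contraction for $\calN_{\kappa,p}$ once $\kappa$ is large. This gives
  existence and uniqueness. By (F1) and \eqref{E:Linear},
  \[
    \calN_{\kappa,p}(u_\epsilon)\le
    \sup|u_0|+C\kappa^{-1/4}\big(1+\calN_{\kappa,p}(u_\epsilon)\big)
  \]
  with $C$ independent of $\epsilon$ and $\kappa$. Choosing $\kappa$ with
  $C\kappa^{-1/4}\le1/2$ gives \eqref{E:Unif}.
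\end{proof}

The next estimate is the source of the threshold $1/4$.

\begin{lemma}\label{L:Damped}
  Let $T>0$ and $\alpha\in(0,1/4)$. For $\lambda\ge1$ and a predictable field
  $h$ with $|h|\le M$, where $M$ is a constant, let
  \begin{equation}\label{E:Z}
    Z(t,x)\coloneqq
    \int_0^t\!\!\int_\T e^{-\lambda(t-s)}G_{t-s}(x-y)h(s,y)\,W(\ud s,\ud y).
  \end{equation}
  Then $\calL Z=-\lambda Z+h\dot W$ and
  $\E\sup_{[0,T]\times\T}|Z|\le C_{\alpha,T}\,M\lambda^{-\alpha}$.
\end{lemma}

\begin{proof}
  Since $Z=e^{-\lambda t}I(0,e^{\lambda s}h)$, the first claim follows from
  (F2). Put
  \[
    k_{t,x}(s,y)=\one_{\{s<t\}}e^{-\lambda(t-s)}G_{t-s}(x-y),\qquad
    a_j=\lambda+2\pi^2j^2,\qquad \theta=\tfrac12-2\alpha,
  \]
  and let $d=|t-t'|+|x-x'|$ for $x,x'\in[0,1]$. Parseval's identity gives
  \[
    \Norm{k_{t,x}-k_{t',x'}}^2_{L^2(\R\times\T)}
    =\sum_{j\in\mathbb{Z}}\frac{1-e^{-a_j|t-t'|}\cos(2\pi j(x-x'))}{a_j}
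    \le2d^\theta\sum_{j\in\mathbb{Z}}a_j^{\theta-1}
    \le Cd^\theta\lambda^{-2\alpha}.
  \]
  Here each numerator is at most $2\wedge(a_jd)\le2(a_jd)^\theta$, and the last
  sum is at most $C\lambda^{\theta-1/2}$ by comparison with an integral. The BDG
  inequality now yields
  \[
    \Norm{Z(t,x)-Z(t',x')}_p\le C_{p,\alpha}\,M\lambda^{-\alpha}d^{\theta/2}.
  \]
  Fix $p>4/\theta$. Kolmogorov's continuity theorem in two parameters then
  bounds the expected oscillation of $Z$ on $[0,T]\times[0,1]$ by
  $C_{\alpha,T}M\lambda^{-\alpha}$. Since $Z(0,\cdot)=0$, the lemma follows.
\end{proof}

The last tool is the minimum principle for the heat equation. It remains valid
path by path, provided that the noise is switched off on the negative set.

\begin{proposition}\label{P:Min}
  Let $X$ have continuous paths on $(0,\infty)\times\T$, with
  $\liminf_{t\downarrow0}\min_xX(t,x)\ge0$ a.s. Suppose that
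  $\calL X=f+g\dot W$ with $f,g\in\calM$, and let $T>0$. Then, for almost every
  $\omega$ such that
  \begin{equation}\label{E:Hyp}
    f\ge0\ \text{ and }\ g=0
    \quad\text{at every point of $(0,T]\times\T$ where $X<0$,}
  \end{equation}
  we have $X\ge0$ on $(0,T]\times\T$.
\end{proposition}

\begin{proof}
  Let $\rho_n$ be a smooth probability density supported in $B(0,1/n)$. The
  space-time convolution $X_n=\rho_n*X$ is smooth on $\{t>1/n\}$. For $q$ in
  this set, testing against $\rho_n(q-\cdot)$ gives
  \[
    \calL X_n(q)=\iint\rho_n(q-\cdot)f+\iint\rho_n(q-\cdot)\,g\,\ud W
    \quad\text{a.s.}
  \]
  By (F3), outside a single null set, for all $n$ and all such $q$ with rational
  coordinates,
  \begin{equation}\label{E:Local}
    f\ge0\text{ and }g=0\text{ on }B(q,1/n)
    \quad\Longrightarrow\quad\calL X_n(q)\ge0.
  \end{equation}

  The rest is deterministic. Fix $\omega$ for which \eqref{E:Hyp},
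  \eqref{E:Local} and the condition at $t=0$ hold. If the conclusion fails, then
  $X(q_1)=-5\mu<0$ at some $q_1=(t_1,x_1)$ with $0<t_1<T$. Choose
  $t_0\in(0,t_1)$ with $X(t_0,\cdot)\ge-\mu$, and let $Q=[t_0,t_1]\times\T$.
  Take $n$ so large that, for every $q\in Q$, the ball $B(q,2/n)$ lies in
  $(0,T)\times\T$ and $|X-X(q)|\le\mu$ on it. In particular, $|X_n-X|\le\mu$ on
  $Q$.

  Let $q_*$ minimize $X_n+\mu t/T$ over $Q$. Then
  \[
    X(q_*)\le X_n(q_*)+\mu\le X_n(q_1)+2\mu\le-2\mu.
  \]
  So $q_*$ does not lie on $\{t=t_0\}$. Minimality gives
  $\partial_tX_n(q_*)\le-\mu/T$ and $\partial_x^2X_n(q_*)\ge0$, whence
  $\calL X_n(q_*)<0$. On the other hand, $X<0$ on $B(q_*,2/n)$. By \eqref{E:Hyp}
  and \eqref{E:Local}, $\calL X_n\ge0$ at the rational points of $B(q_*,1/n)$,
  and hence at $q_*$ by continuity. This is a contradiction.
\end{proof}

\section{Main result}\label{S:Main}

\begin{theorem}\label{T:Main}
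  Assume \eqref{E:Lip} and \eqref{E:Growth} with $A_1\in(0,1]$ and
  $A_2\in(0,1/4)$.

  \noindent(1) For every bounded measurable $u_0\ge0$, SHE~\eqref{E:SHE} has a
  global nonnegative solution $u$ with
  \begin{equation}\label{E:Mom}
    \sup_{t\le T}\sup_{x\in\T}\E\big(u(t,x)^p\big)<\infty
    \qquad\text{for all $p\ge2$ and $T>0$.}
  \end{equation}
  If $\inf u_0>0$, then $u$ is continuous, it is the only continuous solution,
  and almost surely $\inf_{[0,T]\times\T}u>0$ for every $T>0$.

  \noindent(2) Let $b_1\le b_2$ be two such drifts, and let $u_{0,1}\le u_{0,2}$
  be bounded and measurable with $\inf u_{0,1}>0$. Let $u_i$ be the continuous
  solution with data $(b_i,\sigma,u_{0,i})$. Then, almost surely, $u_1\le u_2$
  on $[0,\infty)\times\T$.
\end{theorem}

\begin{remark}
  Theorem~\ref{T:Main} contains \cite[Theorem~3.1]{CHT}, where $A_1<1$ and
  part~(1) is stated for H\"older continuous $u_0$. Condition~\eqref{E:Lip}
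  combines the Lipschitz condition on $[\delta,\infty)$ in that theorem with the
  standing assumption of \cite{CHT} that the coefficients are locally Lipschitz
  on $(0,\infty)$. As in that theorem, uniqueness and strict positivity are
  asserted when $\inf u_0>0$. For $A_1=1$, \cite[Theorem~4.1]{CHT} gives
  existence under further conditions on $b$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
  In Steps 1 and 2 we assume $m\coloneqq\inf u_0>0$. For
  $0<\epsilon<m\wedge1$, let $u_\epsilon$ be as in Lemma~\ref{L:Trunc}, and
  define the stopping time
  \[
    \tau_\epsilon\coloneqq
    \inf\Big\{t>0:\ \min_{x\in\T}u_\epsilon(t,x)\le\epsilon\Big\}.
  \]
  By (F1), $\liminf_{t\downarrow0}\min_xu_\epsilon(t,x)\ge m$, so
  $\tau_\epsilon>0$.

  \bigskip\noindent\textbf{Step 1. The barrier.} We show that
  \begin{equation}\label{E:Tau}
    \lim_{\epsilon\downarrow0}\P(\tau_\epsilon\le T)=0
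    \qquad\text{for every $T>0$.}
  \end{equation}
  Let $K=3C_0+1$, take $\lambda\ge1$ with $e^{-\lambda}\le\delta\wedge m$, and
  put
  \[
    \ell(t)=\lambda e^{Kt},\qquad\phi(t)=e^{-\ell(t)},
    \qquad\text{so that}\quad\phi'=-K\ell\phi.
  \]
  Let $\epsilon<\phi(T)/3$. For $0<A\le1$, the function $z(\log(1/z))^A$
  increases on $(0,1/e]$. Hence \eqref{E:Growth} gives
  \begin{equation}\label{E:Below}
    b(u_\epsilon\vee\epsilon)\ge-C_0\,\ell\phi,\qquad
    |\sigma(u_\epsilon\vee\epsilon)|\le C_0\,\ell^{A_2}\phi
    \qquad\text{on }\{t\le T,\ u_\epsilon\le\phi\}.
  \end{equation}
  Define $Z$ by \eqref{E:Z} with the predictable integrand
  \[
    h=\phi^{-1}\sigma(u_\epsilon\vee\epsilon)\,
    \one_{\{t\le T,\ u_\epsilon\le\phi\}},
    \qquad|h|\le C_0\big(\lambda e^{KT}\big)^{A_2}.
  \]
  Fix $\alpha\in(A_2,1/4)$. By Lemma~\ref{L:Damped} and Markov's inequality, the
  event $\Omega_0=\{\sup_{[0,T]\times\T}|Z|\le1/3\}$ satisfies
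  \begin{equation}\label{E:Bad}
    \P(\Omega_0^c)\le C\lambda^{A_2-\alpha},
  \end{equation}
  with $C$ independent of $\lambda$ and $\epsilon$.

  Now let $w=\phi\,(\frac23+Z)$ and $X=u_\epsilon-w$. Since $w(0,\cdot)<m$, we
  have $\liminf_{t\downarrow0}\min_xX(t,x)\ge0$. By Lemma~\ref{L:Damped} and
  (F2), $\calL X=f+g\dot W$ with
  \[
    f=b(u_\epsilon\vee\epsilon)+K\ell w+\lambda\phi Z,\qquad
    g=\sigma(u_\epsilon\vee\epsilon)-\phi h,
  \]
  both in $\calM$. On $\Omega_0$ we have $\phi/3\le w\le\phi$ for $t\le T$. At a
  point of $(0,T]\times\T$ where $X<0$, we therefore have $u_\epsilon<\phi$. At
  such a point $g=0$ and, by \eqref{E:Below} and $\lambda\le\ell$,
  \[
    f\ge\ell\phi\Big(-C_0+\frac K3-\frac13\Big)=0.
  \]
  Proposition~\ref{P:Min} shows that, a.s.\ on $\Omega_0$,
  \[
    u_\epsilon\ge w\ge\phi(T)/3>\epsilon\qquad\text{on }(0,T]\times\T.
  \]
  By \eqref{E:Bad},
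  $\limsup_{\epsilon\downarrow0}\P(\tau_\epsilon\le T)\le C\lambda^{A_2-\alpha}$.
  Letting $\lambda\to\infty$ proves \eqref{E:Tau}.

  \bigskip\noindent\textbf{Step 2. Existence, positivity and uniqueness.} Let
  $v$ be either a continuous solution to \eqref{E:SHE} or one of the fields
  $u_{\epsilon'}$ with $\epsilon'<\epsilon$. We claim that, almost surely,
  \begin{equation}\label{E:Agree}
    v(t,\cdot)=u_\epsilon(t,\cdot)\qquad\text{for all }t\le\tau_\epsilon.
  \end{equation}
  Put
  \[
    \tau=\tau_\epsilon\wedge\inf\Big\{t>0:\ \min_xv(t,x)\le\epsilon
    \ \text{ or }\ \max_x|v-u_\epsilon|(t,x)\ge1\Big\}.
  \]
  The field $D=(v-u_\epsilon)\one_{\{t\le\tau\}}$ is predictable and bounded by
  $1$. Up to time $\tau$, both $v$ and $u_\epsilon$ are at least $\epsilon$, so
  (F3) gives
  \[
    D=\one_{\{t\le\tau\}}\,
    I\Big(\one_{\{s\le\tau\}}\big(b(v)-b(u_\epsilon)\big),\
          \one_{\{s\le\tau\}}\big(\sigma(v)-\sigma(u_\epsilon)\big)\Big).
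  \]
  By \eqref{E:Lip} and (F1),
  $\calN_{\kappa,2}(D)\le C_\epsilon\kappa^{-1/4}\calN_{\kappa,2}(D)$. Taking
  $\kappa$ large shows that $D=0$. By continuity, $v=u_\epsilon$ for all
  $t\le\tau$, which forces $\tau=\tau_\epsilon$. This proves \eqref{E:Agree}.

  By \eqref{E:Agree}, the times $\tau_{1/n}$ increase with $n$, and by
  \eqref{E:Tau} they tend to infinity a.s. We may therefore define
  $u\coloneqq u_{1/n}$ for $t\le\tau_{1/n}$. This field is adapted, inherits the
  continuity of the $u_{1/n}$, and is bounded away from zero on bounded time
  intervals. Fatou's lemma and \eqref{E:Unif} give \eqref{E:Mom}. By (F3),
  equation \eqref{E:mild} holds a.s.\ on each event $\{t\le\tau_{1/n}\}$, so $u$
  is a solution. By \eqref{E:Agree}, every continuous solution equals $u$.

  \bigskip\noindent\textbf{Step 3. Comparison.} Let $u_{i,\epsilon}$ be the
  truncated solution with data $(b_i,\sigma,u_{0,i})$. Let $v$ solve
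  \eqref{E:Trunc} with data $(b_2,\sigma,u_{0,2})$ and with
  $\xi=u_{1,\epsilon}\vee\epsilon$. Then
  \[
    X\coloneqq v-u_{1,\epsilon}=G_t*(u_{0,2}-u_{0,1})+I(f,g),
  \]
  where $f=b_2(v\vee\xi)-b_1(\xi)$ and $g=\sigma(v\vee\xi)-\sigma(\xi)$.
  Wherever $X<0$ we have $v\vee\xi=\xi$, so $f\ge0$ and $g=0$.
  Proposition~\ref{P:Min} gives $v\ge u_{1,\epsilon}$. Consequently
  $v\vee\xi=v\vee\epsilon$, and $v=u_{2,\epsilon}$ by the uniqueness in
  Lemma~\ref{L:Trunc}. Thus, almost surely, $u_{1,\epsilon}\le u_{2,\epsilon}$
  everywhere. Letting $\epsilon=1/n\to0$ proves part~(2).

  \bigskip\noindent\textbf{Step 4. Nonnegative initial data.} Let $u_0\ge0$, and
  let $u^{(n)}$ be the solution from Step~2 with initial condition $u_0+1/n$. By
  Step~3, the $u^{(n)}$ decrease to a predictable field $u$ with
  $0\le u\le u^{(1)}$. In particular, \eqref{E:Mom} holds. By continuity,
  $b(u^{(n)})\to b(u)$ and $\sigma(u^{(n)})\to\sigma(u)$ pointwise. By
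  \eqref{E:Linear}, both sequences are dominated by $C(1+u^{(1)})\in\calM$.
  Dominated convergence and It\^o's isometry allow us to pass to the limit in
  \eqref{E:mild} in $L^2(\Omega)$, for each $(t,x)$. Hence $u$ solves
  \eqref{E:SHE} with initial condition $u_0$, and the proof is complete.
\end{proof}

\section{An extension}\label{S:Ext}

The introduction of \cite{CHT} points out that a positive drift should only help
to keep the solution positive, and leaves aside a proof under minimal
assumptions. The barrier argument gives the following statement without further
work.

\begin{theorem}\label{T:OneSided}
  Theorem~\ref{T:Main} remains true if the bound on $b$ in \eqref{E:Growth} is
  replaced by the conditions that $b(0+)$ exists and is finite, and that
  \[
    b(z)\ge-C_0\,z\log(1/z)\qquad\text{for }0<z\le\delta.
  \]
  Here $b$ is extended by $b(z)=b(0+)$ for $z\le0$.
\end{theorem}

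\begin{proof}
  The bound on $b$ in \eqref{E:Growth} was used only to obtain the continuity of
  $b$, the linear growth \eqref{E:Linear}, and the lower bound in
  \eqref{E:Below}. All three still hold.
\end{proof}

For example, Theorem~\ref{T:OneSided} applies to $b(z)=z^\gamma$ for every
$\gamma\in(0,1)$.

\end{document}
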